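\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Pc}{\mathbf{P}_{\mathrm{c}}}

\begin{document}

\title[The pressure of special semi-flows]{A short proof of the pressure
formula for special semi-flows over countable state Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaerisch, Kesseb\"ohmer and Lamei proved that the variational pressure
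of a special semi-flow over a countable state Markov shift equals an
induced pressure and is approximated on compact invariant sets, even if
the height function has infimum zero. We give a short proof of their
theorem. We count loops by the number of their visits to a cylinder on
which the height is bounded below. The theorem then follows from
Abramov's classical formula and the inequality $\log t\le t-1$. No
infinite invariant measure occurs, and no earlier variational principle
or other theorem on pressure is used.
\end{abstract}

\keywords{induced pressure; special flows; countable state Markov shift;
variational principle}
\subjclass[2020]{37D35; 37A35; 37B10}

\maketitle

\section{Introduction and statement of the main result}

Fix an \emph{alphabet} $I\subset\N$ and a matrix
$A\in\{0,1\}^{I\times I}$. They determine the \emph{Markov shift}
\[
\Sigma:=\{x\in I^{\N}:A_{x_ix_{i+1}}=1\text{ for all }i\in\N\},
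\]
which carries the product topology and the left shift $\sigma$. We write
$\Sigma^*$ for the set of non-empty finite admissible words. A word
$\omega$ has length $|\omega|$, cylinder $[\omega]\subset\Sigma$ and
periodic repetition $\overline{\omega}:=\omega\omega\cdots$. The
\emph{loops} at a letter $a\in I$ form the set
\[
\Sigma_a^{\per}:=\{\omega\in\Sigma^*:\omega_1=a,\
\overline{\omega}\in\Sigma\}.
\]
The matrix $A$ is \emph{irreducible} if any letter can be joined to any
letter by an admissible word. For $F:\Sigma\to\R$ put
$S_nF:=\sum_{i=0}^{n-1}F\circ\sigma^i$ and
$S_\omega F:=\sup_{[\omega]}S_{|\omega|}F$. We agree that
$\log0=\sup\emptyset=-\infty$, and we fix an arbitrary $\eta>0$. The
next notion is due to Jaerisch, Kesseb\"ohmer and Lamei \cite{JKL}.

\begin{defn}
Let $f,\tau:\Sigma\to\R$ with $\tau>0$. The \emph{$\tau$--induced
pressure} of $f$ on the loops at $a$ is
\[
\mathcal{P}_\tau(f,\Sigma_a^{\per}):=\limsup_{T\to\infty}\frac1T\log
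\sum_{\substack{\omega\in\Sigma_a^{\per}\\ T-\eta<S_\omega\tau\le T}}
\e^{S_\omega f}\ \in[-\infty,\infty].
\]
\end{defn}

A function $F:\Sigma\to\R$ has \emph{bounded distortion} if, for some
$D\ge0$,
\begin{equation}\label{eq:bd}
|S_{|\omega|}F(x)-S_{|\omega|}F(y)|\le D
\qquad(\omega\in\Sigma^*,\ x,y\in[\omega]).
\end{equation}
H\"older continuous functions have this property. Indeed, if
$|F(x)-F(y)|\le V\e^{-\alpha n}$ whenever $x$ and $y$ share their first
$n\ge1$ letters, then $D=V/(\e^\alpha-1)$ will do.

\subsection*{Special semi-flows and their pressure}

Let $\tau:\Sigma\to\R_{>0}$ be continuous, with
$\sum_{i\ge0}\tau\circ\sigma^i=\infty$ everywhere. Let $Y$ be the space
obtained from $\{(x,s):0\le s\le\tau(x)\}$ by gluing $(x,\tau(x))$ to
$(\sigma x,0)$; we represent its points by the pairs with
$0\le s<\tau(x)$. The \emph{special semi-flow}
$\Phi=(\varphi_t)_{t\ge0}$ is given by
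\[
\varphi_t(x,s):=(\sigma^nx,\ s+t-S_n\tau(x))\quad\text{if}\quad
S_n\tau(x)\le s+t<S_{n+1}\tau(x).
\]
Write $\mathcal{E}^1_\Phi$ for the set of its ergodic invariant
probability measures. For a continuous function $g:Y\to\R$ put
$\Delta_g(x):=\int_0^{\tau(x)}g(x,s)\,ds$ and
\[
\mathbf{P}(g\mid\Phi):=\sup\Big\{h(\varphi_1,\mu)+\int g\,d\mu:
\mu\in\mathcal{E}^1_\Phi,\ g\in L^1(\mu)\Big\}.
\]

Savchenko \cite{Sav} determined this quantity for $g=0$ and heights
depending on one coordinate. Barreira and Iommi \cite{BI} treated
potentials over a mixing base when $\inf\tau>0$. The restriction on
$\inf\tau$ was removed in \cite{JKL} and, independently, by Kempton
\cite{Kem}; see \cite{IJT,CI} for summaries. For H\"older continuous
$\tau$ and $\Delta_g$, the following is \cite[Theorem 1.2]{JKL}.

\begin{thm}\label{thm:main}
Let $\tau:\Sigma\to\R_{>0}$ be continuous with
$\sum_{i\ge0}\tau\circ\sigma^i=\infty$, and let $g:Y\to\R$ be
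continuous. Suppose that $\tau$ and $\Delta_g$ are H\"older continuous
or, more generally, have bounded distortion. Then
\[
\mathbf{P}(g\mid\Phi)
=\sup_{a\in I}\mathcal{P}_\tau(\Delta_g,\Sigma_a^{\per})
=\sup_{\substack{C\subset Y\text{ compact,}\\ \Phi\text{-invariant}}}
\mathbf{P}\big(g|_C\bigm|\Phi|_C\big).
\]
For irreducible $A$, every $a\in I$ satisfies
$\mathbf{P}(g\mid\Phi)=\mathcal{P}_\tau(\Delta_g,\Sigma_a^{\per})$.
\end{thm}

\subsection*{The method and earlier work}

If $\inf\tau=0$, a measure in $\mathcal{E}^1_\Phi$ may lie over an
infinite invariant measure on $\Sigma$. The proof in \cite{JKL} handles
such measures with Hopf's conservativity criterion, Krengel's entropy
and Savchenko's extension of Abramov's formula, and then approximates
them by a two-parameter family of finite measures. It continues with a
variational principle for the induced pressure. That principle rests on
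Sarig's variational principle \cite{Sar}, on the one for compact
systems, and on an exhausting principle, which is derived from the
theory of \cite{MU} and the analyticity of the pressure.

None of these steps is needed below. We take as cross-section a cylinder
$[u]$ on which $\tau\ge c>0$, and we do so \emph{before} passing to a
measure on the base. Return times are then at least $c$, so that all
base measures are finite (Lemma \ref{lem:measures}). The three
quantities in the theorem are compared with a single sequence $(Z_k)$,
where $Z_k$ is a weighted count of the loops making $k$ visits to $[u]$.
The comparison with measures comes from $\log t\le t-1$ and its equality
case (Proposition \ref{prop:Z}). The comparison with the induced
pressure comes from the fact that a loop of duration $T$ makes only
$O(T)$ visits, however many letters it has (Lemma \ref{lem:count}). The
proof is completed in Section \ref{sec:proof}.

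\begin{rem}
The individual devices are known. Returns to the cylinder of a word, and
Bernoulli measures on blocks of returns, appear in the proof of
\cite[Lemma 4.1]{JKL}, which follows \cite{Sav}; there they serve to
approximate a given infinite measure. Iommi, Jordan and Todd \cite{IJT}
prove a variational principle for the shift by inducing to a full shift
and applying \cite{MU}. They also remark that a change of cross-section
can sometimes bound the height away from zero, but keep their section
fixed. Markov flows are recoded over a smaller section in \cite{LS}.
The use of Lemma \ref{lem:gibbs} is classical (cf.\
\cite[Chapter 9]{Wal}). Our contribution is the observation that, once
loops are graded by visits to $[u]$, these devices alone give the whole
theorem. We quote \cite{Kem} from the summaries named above, so the
detailed comparison is with \cite{JKL} only.
\end{rem}

\section{Basic estimates and classical facts}

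From now on the hypotheses of Theorem \ref{thm:main} are in force. We
write $f:=\Delta_g$, denote the last supremum in the theorem by $\Pc$,
and fix $D$ such that \eqref{eq:bd} holds for both $f$ and $\tau$.
Given $\beta\in\R$, we put
\[
b(\omega):=S_\omega f-\beta S_\omega\tau,\qquad \kappa:=(1+|\beta|)D
\]
for words with $[\omega]\neq\emptyset$, suppressing $\beta$ in the
notation. By \eqref{eq:bd},
\begin{equation}\label{eq:b}
|b(\omega)-S_{|\omega|}(f-\beta\tau)(x)|\le\kappa\qquad(x\in[\omega]).
\end{equation}
Evaluating at a point of $[\omega\omega']$ we get
\begin{equation}\label{eq:add}
|b(\omega\omega')-b(\omega)-b(\omega')|\le3\kappa
\qquad\text{if }[\omega\omega']\neq\emptyset.
\end{equation}

\begin{lem}[Gibbs' inequality]\label{lem:gibbs}
Let $p$ be a probability vector on a countable set $W$ and put
$H(p):=-\sum p_\omega\log p_\omega$. If $b:W\to\R$ satisfies
$Z:=\sum\e^{b(\omega)}<\infty$ and $\sum p_\omega|b(\omega)|<\infty$,
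then $H(p)<\infty$ and
\[
H(p)+\sum p_\omega b(\omega)\le\log Z.
\]
Equality holds if $p_\omega=\e^{b(\omega)}/Z$ for all $\omega$.
\end{lem}

\begin{proof}
For $p_\omega>0$, the inequality $\log t\le t-1$ at
$t=\e^{b(\omega)}/(Zp_\omega)$ gives
\[
-p_\omega\log p_\omega\le
p_\omega(\log Z-b(\omega))+\e^{b(\omega)}/Z-p_\omega,
\]
with equality if $t=1$. This also holds for $p_\omega=0$. Sum over
$\omega$.
\end{proof}

We use the basic properties of entropy (see \cite{Rok67,Wal}): it is
affine in the measure, it satisfies $h(T^k,m)=k\,h(T,m)$, and it is at
most the entropy of any countable generator of finite entropy, with
equality for an independent generator. We also use two classical
results. Lebesgue measure is denoted by $\lambda$.

\begin{fact}[Ambrose--Kakutani \cite{AK}, Abramov \cite{Abr}]
\label{fact:abramov}
Let $T$ be a Borel automorphism of a standard Borel space and let $r$ be
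a Borel function with $\inf r>0$. The ergodic invariant probability
measures of the special flow over $T$ with height $r$ are exactly the
measures $(m\times\lambda)/\int r\,dm$ on $\{(z,s):0\le s<r(z)\}$, where
$m$ is an ergodic $T$-invariant probability measure with
$\int r\,dm<\infty$. For such a measure the time-one map has entropy
$h(T,m)/\int r\,dm\in[0,\infty]$.
\end{fact}

A \emph{complete orbit} is a map $\gamma:\R\to Y$ with
$\varphi_t(\gamma(s))=\gamma(s+t)$ for all $s\in\R$ and $t\ge0$. Time
translation is a flow on the set $\wh Y$ of complete orbits. Via
$\gamma\mapsto(\gamma(0),\gamma(-1),\dots)$, this set is the inverse
limit of $(Y,\varphi_1)$, and hence a standard Borel space.

\begin{fact}[Natural extension; Rokhlin \cite{Rok61,Rok67}]
\label{fact:rokhlin}
The map $\gamma\mapsto\gamma(0)$ induces a bijection between the
flow-invariant probability measures on $\wh Y$ and those on $Y$. It
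preserves ergodicity in both directions, and it preserves the entropy of
the time-one map.
\end{fact}

This is usually stated for a single map: a $\varphi_1$-invariant
probability measure has a unique invariant lift, with the same entropy
and, modulo null sets, the same invariant sets. By uniqueness, the lift
of a $\Phi$-invariant measure is invariant under all translations, which
gives the form above.

\section{Loop spaces over markers}

\subsection{Construction and invariant measures}

\begin{defn}
A word $u\in\Sigma^*$ with $[u]\ne\emptyset$ is a \emph{marker} if
$c:=\inf_{[u]}\tau>0$. Its set of \emph{return words} $L$ consists of
all $\omega\in\Sigma^*$ such that $\omega u$ is admissible and contains
$u$ exactly twice, namely at its beginning and at its end. The two
occurrences may overlap.
\end{defn}

Since $\tau$ is positive and continuous, every sufficiently long initial
block of a point of $\Sigma$ is a marker. Single letters would not
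suffice, as the next example shows.

\begin{example}
On $\N^\N$ let $\tau(x):=1/(x_1+x_2)$ if $x_1=x_3$, and $\tau(x):=1$
otherwise. This function is H\"older continuous. Its sum along every
orbit diverges, because a sequence along which the value $1$ occurs
only finitely often is eventually periodic. Yet for every letter $a$,
the point $(\overline{aj},0)$ is back in $[a]\times\{0\}$ at time
$2/(a+j)$, which tends to $0$ as $j\to\infty$.
\end{example}

\begin{lem}\label{lem:words}
Let $u$ be a marker. If $z_1,z_2,\ldots\in L$, then $x=z_1z_2\cdots$
belongs to $\Sigma$, and $\sigma^nx\in[u]$ exactly when
$n\in\{0,|z_1|,|z_1z_2|,\dots\}$. Conversely, each $x\in[u]$ that
returns to $[u]$ infinitely often has a unique such factorisation.
\end{lem}

\begin{proof}
Each $z_iu$ begins with $u$, so by induction $z_j\cdots z_nu$ begins
with $z_ju$ for all $n\ge j$. Taking $n$ large, we see that
$z_jz_{j+1}\cdots$ begins with $z_ju$. Hence $x$ is admissible, and an
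occurrence of $u$ starts at the first letter of $z_j$ and at no other
letter of $z_j$. This proves the first assertion and uniqueness. For
existence, cut $x$ at the start of each occurrence of $u$.
\end{proof}

Let $L_k:=\{z_1\cdots z_k:z_i\in L\}$. Applying the lemma to
$\overline\omega$ shows that each $\omega\in L_k$ determines its factors
$z_1,\dots,z_k$, and that
\begin{equation}\label{eq:kc}
\omega\in\Sigma^{\per}_{u_1}\quad\text{and}\quad S_\omega\tau\ge kc
\qquad(\omega\in L_k).
\end{equation}

The \emph{loop space} of $u$ is the two-sided full shift
$(L^{\Z},\wt\sigma)$. For $z\in L^\Z$ and $F:\Sigma\to\R$ put
\[
\pi z:=z_1z_2\cdots\in[u],\qquad \wt F(z):=S_{|z_1|}F(\pi z).
\]
Note that $\wt\tau\ge c$. Let $(\wt\varphi_t)_{t\in\R}$ be the special
flow on $\wt Y:=\{(z,s):0\le s<\wt\tau(z)\}$, and define
\[
\Pi:\wt Y\to Y,\qquad \Pi(z,s):=\varphi_s(\pi z,0).
\]
Let $\mathcal{E}_u$ be the set of ergodic $\wt\sigma$-invariant
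probability measures $m$ with $\int\wt\tau\,dm<\infty$. For
$m\in\mathcal{E}_u$, let $\mu_m$ be the image of
$(m\times\lambda)|_{\wt Y}/\int\wt\tau\,dm$ under $\Pi$.

\begin{lem}\label{lem:measures}
The set $\mathcal{E}^1_\Phi$ consists precisely of the measures $\mu_m$,
where $u$ is a marker and $m\in\mathcal{E}_u$. If $g\in L^1(\mu_m)$,
then $\wt f\in L^1(m)$ and, for every $\beta\in\R$,
\begin{equation}\label{eq:free}
h(\varphi_1,\mu_m)+\int g\,d\mu_m
=\beta+\frac{h(\wt\sigma,m)+\int(\wt f-\beta\wt\tau)\,dm}
{\int\wt\tau\,dm}.
\end{equation}
\end{lem}

\begin{proof}
Since $\varphi_{\wt\tau(z)}(\pi z,0)=(\pi\wt\sigma z,0)$, we have
$\Pi\circ\wt\varphi_t=\varphi_t\circ\Pi$ for $t\ge0$. Thus
$\Gamma(y)(t):=\Pi(\wt\varphi_ty)$ defines a Borel map
$\Gamma:\wt Y\to\wh Y$ which commutes with the flows. Call $t$ a
\emph{crossing time} of $\gamma\in\wh Y$ if
$\gamma(t)\in[u]\times\{0\}$. Let $\wh Y_u$ be the invariant set of
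complete orbits whose crossing times are unbounded above and below.

We claim that $\Gamma$ is a bijection onto $\wh Y_u$. By Lemma
\ref{lem:words}, the crossing times of $\Gamma(y)$ are the times at
which $\wt\varphi_ty\in L^\Z\times\{0\}$, so $\Gamma(y)\in\wh Y_u$.
Conversely, the crossing times of $\gamma\in\wh Y_u$ are at least $c$
apart. List them as $\dots<t_{-1}<t_0\le0<t_1<\cdots$ and write
$\gamma(t_j)=(x^j,0)$. Then $x^{j+1}$ is the first return of $x^j$ to
$[u]$. By Lemma \ref{lem:words} there is exactly one $z\in L^\Z$ with
$x^j=\pi\wt\sigma^jz$ for all $j$, and $(z,-t_0)$ is the unique preimage
of $\gamma$. This proves the claim. Being an injective Borel map of
standard Borel spaces, $\Gamma$ is a Borel isomorphism onto $\wh Y_u$.

As $\Pi(y)=\Gamma(y)(0)$, Facts \ref{fact:abramov} and
\ref{fact:rokhlin} show that $\mu_m\in\mathcal{E}^1_\Phi$ and
$h(\varphi_1,\mu_m)=h(\wt\sigma,m)/\int\wt\tau\,dm$. Moreover
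$\wt f(z)=\int_0^{\wt\tau(z)}g(\Pi(z,s))\,ds$. So if $g\in L^1(\mu_m)$,
Fubini's theorem gives $\wt f\in L^1(m)$ and
$\int g\,d\mu_m=\int\wt f\,dm/\int\wt\tau\,dm$. This proves
\eqref{eq:free}.

Finally, let $\mu\in\mathcal{E}^1_\Phi$ have lift $\wh\mu$. Every
complete orbit meets $\Sigma\times\{0\}$, and the countably many marker
cylinders cover $\Sigma$. Hence, for some marker $u$ and some $n\in\Z$,
the orbits with a crossing time in $[n,n+1]$ form a set of positive
measure. Poincar\'e recurrence, forwards and backwards, gives
$\wh\mu(\wh Y_u)>0$, and ergodicity gives $\wh\mu(\wh Y_u)=1$. Fact
\ref{fact:abramov}, applied to the image of $\wh\mu$ under
$\Gamma^{-1}$, yields $\mu=\mu_m$ for some $m\in\mathcal{E}_u$.
\end{proof}

\subsection{Partition functions}

For a marker $u$ and $\beta\in\R$ we define
\[
Z_k=Z_k(u,\beta):=\sum_{\omega\in L_k}\e^{b(\omega)}\in[0,\infty]
\qquad(k\in\N).
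\]

\begin{prop}\label{prop:Z}
Let $u$ be a marker and $\beta\in\R$.
\begin{enumerate}
\item If $\limsup_kZ_k<\infty$, then
$h(\varphi_1,\mu_m)+\int g\,d\mu_m\le\beta$ for all $m\in\mathcal{E}_u$
with $g\in L^1(\mu_m)$.
\item If $Z_k>\e^\kappa$ for some $k$, then $\Pc>\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $G:=\wt f-\beta\wt\tau$ and
$G_k:=\sum_{i=0}^{k-1}G\circ\wt\sigma^i$. By \eqref{eq:b} at the point
$\pi z$,
\begin{equation}\label{eq:G}
|G_k(z)-b(z_1\cdots z_k)|\le\kappa\qquad(z\in L^\Z).
\end{equation}

ad (1): Take $k$ with $Z_k<\infty$, and put
$p_\omega:=m\{z:z_1\cdots z_k=\omega\}$ for $\omega\in L_k$. We have
$G\in L^1(m)$ by Lemma \ref{lem:measures}, so
$\sum p_\omega|b(\omega)|<\infty$ by \eqref{eq:G}, and Lemma
\ref{lem:gibbs} applies. The partition of $L^\Z$ according to
$z_1\cdots z_k$ is a generator for $\wt\sigma^k$ with entropy
$H(p)<\infty$. Therefore
\[
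k\Big(h(\wt\sigma,m)+\int G\,dm\Big)
\le H(p)+\sum p_\omega b(\omega)+\kappa\le\log Z_k+\kappa.
\]
Divide by $k$, let $k\to\infty$ and use \eqref{eq:free}.

ad (2): Choose a finite set $W\subset L_k$ with
$Z:=\sum_{\omega\in W}\e^{b(\omega)}>\e^\kappa$, and put
$p_\omega:=\e^{b(\omega)}/Z$ for $\omega\in W$. Let $\rho$ be the
measure on $L^\Z$ under which the blocks $z_{jk+1}\cdots z_{jk+k}$,
$j\in\Z$, are independent with law $p$, and let
$m:=\frac1k\sum_{i=0}^{k-1}\rho\circ\wt\sigma^{-i}$. Then $m$ is
$\wt\sigma$-invariant. It is ergodic, since on $\wt\sigma$-invariant
sets it agrees with the $\wt\sigma^k$-ergodic measure $\rho$. Only
finitely many return words are used, so $\wt\tau$ and $\wt f$ are
essentially bounded and $m\in\mathcal{E}_u$. Each
$\rho\circ\wt\sigma^{-i}$ has entropy $H(p)$ for $\wt\sigma^k$, whence
$k\,h(\wt\sigma,m)=H(p)$. By \eqref{eq:G} and the equality case of Lemma
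\ref{lem:gibbs},
\begin{equation}\label{eq:pos}
k\Big(h(\wt\sigma,m)+\int G\,dm\Big)=H(p)+\int G_k\,d\rho
\ge\log Z-\kappa>0.
\end{equation}
Let $K\subset\Sigma$ be the set of right halves of admissible two-sided
sequences over the finitely many letters occurring in $W$. Then $K$ is
compact and $\sigma K=K$. So $C:=\{(x,s)\in Y:x\in K\}$ is compact,
$\varphi_tC=C$ for all $t\ge0$, and $\mu_m(C)=1$. As $g$ is bounded on
$C$, we have $g\in L^1(\mu_m)$. Now \eqref{eq:free} and \eqref{eq:pos}
give $\mathbf{P}(g|_C\mid\Phi|_C)>\beta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to compare $(Z_k)$ with the induced pressure.

\begin{lem}\label{lem:count}
Let $u$ be a marker, $a\in I$ and $\beta\in\R$.
\begin{enumerate}
\item Suppose that $u\in\Sigma_a^{\per}$. If $\sup_kZ_k<\infty$, then
$\mathcal{P}_\tau(f,\Sigma_a^{\per})\le\beta$.
\item Suppose that $a=u_1$ or that $A$ is irreducible. If
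$\mathcal{P}_\tau(f,\Sigma_a^{\per})<\beta$, then
$\limsup_kZ_k<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Omega_T:=\{\omega\in\Sigma_a^{\per}:T-\eta<S_\omega\tau\le T\}$
and $R(T):=\sum_{\omega\in\Omega_T}\e^{b(\omega)}$. On $\Omega_T$ we
have $|b(\omega)-S_\omega f+\beta T|\le|\beta|\eta$, and so
\begin{equation}\label{eq:R}
\limsup_{T\to\infty}\frac1T\log R(T)
=\mathcal{P}_\tau(f,\Sigma_a^{\per})-\beta.
\end{equation}

ad (1): Let $\omega\in\Omega_T$. The point $\overline{u\omega}$ lies in
$[u]$ and is fixed by $\sigma^{|u\omega|}$, so $u\omega\in L_k$ for some
$k$ by Lemma \ref{lem:words}. By \eqref{eq:kc} we have
$kc\le S_{u\omega}\tau\le S_u\tau+T$. Since $\omega\mapsto u\omega$ is
injective, \eqref{eq:add} gives
\[
R(T)\le\e^{3\kappa-b(u)}\sum_{k\le(S_u\tau+T)/c}Z_k=O(T).
\]
The claim follows from \eqref{eq:R}.

ad (2): There are words $v,v'$ such that
$v\omega v'\in\Sigma_a^{\per}$ for all $\omega\in\Sigma_{u_1}^{\per}$.
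If $a=u_1$, take them empty. Otherwise use irreducibility to choose $v$
beginning with $a$ and $v'$ beginning with $u_1$, with $vu_1$ and $v'a$
admissible. By \eqref{eq:add}, \eqref{eq:bd} and \eqref{eq:kc}, there is
a constant $M$ such that, for all $k$ and all $\omega\in L_k$,
\[
b(\omega)\le b(v\omega v')+M,\qquad
S_{v\omega v'}\tau\ge S_\omega\tau-D\ge kc-D.
\]
By \eqref{eq:R}, $R(T)$ is exponentially small for large $T$, so
$\sum_{n>N}R(n\eta)<\infty$ for some $N\in\N$. The map
$\omega\mapsto v\omega v'$ is injective. Hence
$Z_k\le\e^M\sum_{n>N}R(n\eta)$ as soon as $kc-D>N\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that
\[
\mathbf{P}(g\mid\Phi)\le\sup_{a\in I}\mathcal{P}_\tau(f,\Sigma_a^{\per})
\le\Pc\le\mathbf{P}(g\mid\Phi).
\]
The last inequality is clear from the definitions.

For the first, let $\mu\in\mathcal{E}^1_\Phi$ with $g\in L^1(\mu)$. By
Lemma \ref{lem:measures}, $\mu=\mu_m$ for some marker $u$ and some
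$m\in\mathcal{E}_u$. Put $a:=u_1$. Lemma \ref{lem:count}\,(2) and
Proposition \ref{prop:Z}\,(1) give $h(\varphi_1,\mu)+\int g\,d\mu\le\beta$
for every real $\beta>\mathcal{P}_\tau(f,\Sigma_a^{\per})$, as required.

For the second, let $a\in I$. We may assume that $\Pc<\infty$ and that
there is a loop $\omega$ at $a$. A sufficiently high power
$u=\omega\cdots\omega$ is a marker in $\Sigma_a^{\per}$. For every real
$\beta>\Pc$, Proposition \ref{prop:Z}\,(2) gives $Z_k\le\e^\kappa$ for
all $k$, and so $\mathcal{P}_\tau(f,\Sigma_a^{\per})\le\beta$ by Lemma
\ref{lem:count}\,(1).

If $A$ is irreducible, the proof of the first inequality works with any
prescribed $a\in I$ in place of $u_1$. Thus
$\mathbf{P}(g\mid\Phi)\le\mathcal{P}_\tau(f,\Sigma_a^{\per})$, and
equality follows from the chain above.
\end{proof}

\begin{rem}
Let $A$ be irreducible and let $u\in\Sigma_a^{\per}$ be a marker. The
theorem, Proposition \ref{prop:Z}\,(2) and Lemma \ref{lem:count}\,(1)
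together give
\[
\mathbf{P}(g\mid\Phi)\le\beta\iff
Z_k(u,\beta)\le\e^{(1+|\beta|)D}\ \text{ for all }k\in\N.
\]
If $g=0$ and $\tau$ depends on the first letter only, we can take $u=a$
and $D=0$, and then $Z_k=Z_1^k$. The criterion becomes Savchenko's
formula \cite{Sav},
$\mathbf{P}(0\mid\Phi)=\inf\{\beta:\sum_{\omega\in L}
\e^{-\beta S_\omega\tau}\le1\}$,
in which $L$ is the set of first-return loops at $a$.
\end{rem}

\end{document}
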